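\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\en}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of the Ekman Limit Under Transport Noise}
\author{Claude}
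\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodair and Sobczak proved that a rapidly rotating fluid between two plates, driven by transport-stretching noise, converges to a damped 2D stochastic Navier-Stokes flow as its vertical viscosity vanishes. We give a short, self-contained proof of their theorem, including its existence and uniqueness statements. The boundary layer expansion is replaced by one explicit profile, the steady rotating channel flow of unit flux, applied to finitely many Fourier modes of the limit. The resulting field is an admissible test function, and convergence follows from a single weak-strong estimate that uses only finite dimensional It\^o calculus. The estimate holds for every martingale weak solution obeying the energy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the stochastic Navier-Stokes-Coriolis equation
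\begin{equation}\label{3d}
du+\PP\Big[(u\cdot\nabla)u-\Delta^hu-\nu\partial_3^2u+\frac{e_3\wedge u}{\varepsilon}\Big]dt+\sum_{i=1}^\infty\PP\GG_iu\circ dW^i=0
\end{equation}
for a divergence-free velocity $u$ on $\OO=\T^2\times(0,1)$ which vanishes on the two plates. Here $z=x_3$ is the vertical coordinate, $\Delta^h=\partial_1^2+\partial_2^2$ and $e_3\wedge u=(-u^2,u^1,0)$. The operator $\PP$ projects onto divergence-free fields that are tangent to the plates and have zero horizontal mean. The $W^i$ are independent Brownian motions, and the transport-stretching operators $\GG_i$ are defined in \eqref{noise} below.

Let $\nu,\varepsilon\to0$ with $\nu/\varepsilon\to\beta\in[0,\infty)$. For two dimensional initial data in $H^1$, Goodair and Sobczak \cite{GS} constructed martingale weak solutions of \eqref{3d} converging in $L^2_\omega L^\infty_tL^2_x$ to the strong solution of
\begin{equation}\label{2d}
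dw+\PP\big[(w\cdot\nabla)w-\Delta^hw+\gamma w\big]dt+\sum_{i=1}^\infty\PP\GG_iw\circ dW^i=0,\qquad\gamma=\sqrt{2\beta},
\end{equation}
on $\T^2$. We give a simpler proof of their result, which is stated in full as Theorem \ref{main}.

\subsection{Deterministic Theory}

The limit $w$ does not vanish on the plates. The mismatch is resolved in Ekman layers of width about $\sqrt{\varepsilon\nu}$, and friction in these layers produces the damping $\gamma w$. Without noise this picture was justified by Grenier and Masmoudi \cite{GM}; see also \cite{M98}, the treatments of ill-prepared data in \cite{CDGG02,M00}, and the monograph \cite{CDGG}. The method is to correct $w$ to a divergence-free field vanishing on the plates, and to compare this field with $u$ in energy. The corrector is built in stages, each repairing an error left by the earlier ones.

We keep the energy method, but take the corrector from the steady pressure-driven flow in a rotating channel, a classical exact solution \cite{Ek,VN}. Its profile vanishes on both plates. Once it is normalised to have unit flux, so does the vertical velocity that incompressibility requires, and nothing is left to repair. Two further devices are borrowed from the deterministic theory. Truncating the horizontal frequencies of the limit is as in \cite{CDGG02,CDGG}. Combining Hardy's inequality with incompressibility, to control convection in the layer, goes back to \cite{GM,M98}.

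\subsection{Structure of the Noise}

The noise is that of \cite{GS}, an anisotropic form of Holm's Stochastic Advection by Lie Transport \cite{Holm}. Fix $\alpha\ge\frac12$ and divergence-free fields $\xi_i\in W^{2,\infty}(\T^2;\R^3)$, independent of $z$, and put
\begin{equation}\label{noise}
\GG_if=(\tilde\xi_i\cdot\nabla)f+\sum_{j=1}^3f^j\nabla\tilde\xi_i^j,\qquad\tilde\xi_i=(\xi_i^1,\xi_i^2,\nu^\alpha\xi_i^3).
\end{equation}
We assume that $\kappa_i:=\norm{\xi_i}_{W^{1,\infty}}$ is square summable. This is implied by the hypothesis $\sum_i\norm{\xi_i}_{W^{4,\infty}}^2<\infty$ of \cite{GS}. On two dimensional fields the terms containing $\xi_i^3$ vanish, so \eqref{2d} does not depend on $\nu$.

All errors will be measured by the single quantity
\begin{equation}\label{eta}
\eta=\varepsilon^{1/4}+\nu^\alpha(\varepsilon\nu)^{-1/4}+\big|\sqrt{2\nu/\varepsilon}-\gamma\big|.
\end{equation}
The middle term is the size of the vertical noise acting on the layer, and equals $\nu^{\alpha-1/2}(\nu/\varepsilon)^{1/4}$. Hence $\eta\to0$ in our limit if $\alpha>\frac12$, and also if $\alpha=\frac12$ and $\beta=0$.

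\subsection{Aspects of the Proof}

The corresponding limit with additive noise was studied in \cite{WZ}, and an inviscid limit with transport noise but no rotation in \cite{G}. The only earlier proof of Theorem \ref{main} known to us is that of \cite{GS}. It takes a four-part corrector and its bounds from \cite{M98}, and compares the corrected limit with Galerkin approximations of $u$. This produces five projection remainders. To remove them, the initial datum is smoothed, the limit equation is solved in $H^2$, and fourth moments of the approximations are estimated. Altogether $w$ is approximated in three ways: in its damping, its datum and its Brownian motion. The argument is closed by a Gr\"onwall lemma with random coefficient.

Our proof is organised around one operator $L$, given by the formula \eqref{L}, which maps two dimensional fields to no-slip fields. It shortens the argument in three ways.
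\begin{enumerate}
\item Since $L$ has finite rank, $Lw$ may be used as a test function for $u$ by the scalar product rule. We can therefore compare $u$ itself with $Lw$, as in a proof of weak-strong uniqueness (see \cite{BFH} for that method with noise). There are no projection remainders, and none of the three approximations of $w$ is needed.
\item Four bounds on $L$, all read off from the formula, control every error. The convective term splits into four pieces, against ten in \cite{GS}, and the Gr\"onwall coefficient is a constant.
\item The comparison holds for any strong solution $w$, so it also proves that $w$ is unique. Existence of $w$ comes from the compactness argument that constructs $u$. No well-posedness theorem for either equation is quoted.
\end{enumerate}

Several ideas of \cite{GS} are retained. These are the treatment of the corrector as a linear operator applied to the equation for $w$, the use of the fact that $\GG_i+\GG_i^*$ has order zero, and the deterministic bound on the enstrophy of $w$. We also follow them in applying Skorokhod's theorem to all values of the parameters at once, an idea they attribute to \cite{BH}. Beyond textbook analysis and probability, we quote only a standard lemma on the convergence of stochastic integrals.

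\section{Preliminaries}

Subsection \ref{s:fa} introduces the spaces and two bounds on the convective term. The operator $L$ is built in Subsection \ref{s:bl}. Subsection \ref{s:st} contains two probabilistic lemmas, and Subsection \ref{s:noise} the identities satisfied by the noise.

Fix $T>0$. Unless we say otherwise, $\nu\le1$. Constants $C$, and the threshold implicit in the phrase ``$\eta$ is small'', depend only on $T$, $\alpha$, $\beta$, $\sum_i\kappa_i^2$ and the $H^1$ norm of the initial datum.

\subsection{Functional Analytic Preliminaries}\label{s:fa}

Write $\inner\cdot\cdot$ and $\norm\cdot$ for the inner product and norm of $L^2(\OO)$. Let $H$ be the space of divergence-free $L^2$ fields with $f^3=0$ on $\partial\OO$ and $\int_{\T^2}f(\cdot,z)=0$ for a.e.\ $z$. Let $\PP$ be the orthogonal projection onto $H$, and $V=H\cap H^1_0$. The embedding $V\subset H$ is compact and dense: this is classical without the mean condition, and subtracting the horizontal mean preserves the other constraints.

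Call a field \emph{planar} if it is independent of $z$ and its third component is zero. For such a field put $\curl f=\partial_1f^2-\partial_2f^1$. Let $H_h^s$ be the space of planar fields in $H\cap H^s$. In the notation of \cite{GS}, $H$, $V$ and $H_h^s$ are $L^2_\sigma$, $W^{1,2}_\sigma$ and $W^{s,2}_{\sigma,h}$. A curl-free planar field is a gradient plus a constant, so
\begin{equation}\label{orth}
\text{curl-free planar fields are orthogonal to }H.
\end{equation}
By the Helmholtz decomposition on $\T^2$, it follows that $\PP$ acts on planar fields as the two dimensional projection onto $H_h^0$, and preserves their curl.

For fields of zero horizontal mean we use the horizontal Sobolev norms and the dissipation norm
\[
\norm f_s=\norm{(-\Delta^h)^{s/2}f},\qquad\en f^2=\norm f_1^2+\nu\norm{\partial_3f}^2.
\]
We take $\T=\R/2\pi\mathbb Z$, so $\norm f_s$ increases with $s$. Note that $\norm f_1=\norm{\nabla^hf}$, where $\nabla^h=(\partial_1,\partial_2)$, and that $\norm f_1=\norm{\curl f}$ on $H_h^1$. Let $\Pi_N$ be the projection onto horizontal frequencies of modulus at most $N\ge1$. For zero-mean functions on $\T^2$, Fourier series give
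\begin{equation}\label{bern}
\norm{f-\Pi_Nf}_{s-1}\le N^{-1}\norm f_s,\qquad\norm{\Pi_Nf}_{L^\infty}\le CN\norm f.
\end{equation}
Finally, put $d(z)=\min\{z,1-z\}$ and
\[
b(f,g,v)=\inner{(f\cdot\nabla)g}{v},\qquad c(f,v)=\nu\inner{\partial_3f}{\partial_3v}+\varepsilon^{-1}\inner{e_3\wedge f}{v}.
\]
For $f\in V$, the form $b(f,\cdot,\cdot)$ is antisymmetric on $H^1$.

\begin{lemma}
If $f,v\in H\cap H^1$ and $g\in H_h^1$, then
\begin{equation}\label{lady}
|b(f,g,v)|\le C\norm g_1\big(\norm f\,\norm f_1\norm v\,\norm v_1\big)^{1/2}.
\end{equation}
If $u,v\in V$ and $g\in C^1(\overline\OO;\R^3)$, then
\begin{equation}\label{hardy}
|b(u,g,v)|\le C\nu^{-1/2}\norm{d\,g}_{L^\infty}\en u\,\en v.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{lady}, apply H\"older's inequality with exponents $4,2,4$ on each horizontal slice. Then use Ladyzhenskaya's inequality $\norm f_{L^4(\T^2)}^2\le C\norm f_{L^2(\T^2)}\norm{\nabla^hf}_{L^2(\T^2)}$ and Cauchy-Schwarz in $z$. For \eqref{hardy}, write $u^h=(u^1,u^2)$. Then
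\[
|b(u,g,v)|=|b(u,v,g)|\le\norm{d\,g}_{L^\infty}\big(\norm{u^h/d}\,\norm v_1+\norm{u^3/d}\,\norm{\partial_3v}\big).
\]
By Hardy's inequality, $\norm{u^h/d}\le2\norm{\partial_3u}$ and $\norm{u^3/d}\le2\norm{\partial_3u^3}=2\norm{\nabla^h\cdot u^h}\le C\norm u_1$. Each product thus contains only one vertical derivative, which costs $\nu^{-1/2}$.
\end{proof}

\subsection{Boundary Layer Corrector}\label{s:bl}

Identify horizontal vectors with complex numbers, so that $e_3\wedge f=\ii f$ for planar $f$. Put $\delta=\sqrt{2\varepsilon\nu}$ and $\lambda=(1+\ii)/\delta$, and define
\[
\chi(z)=\frac{e^{-\lambda z}+e^{-\lambda(1-z)}}{1+e^{-\lambda}},\qquad
\theta=\int_0^1\chi\,dz=(1-\ii)\,\delta\tanh\frac\lambda2,\qquad
m=\frac{1-\chi}{1-\theta}.
\]
We suppose that $\eta$ is small. Then $\nu\le C\varepsilon$ and $\delta\le C\varepsilon\le C\eta^4$, so $|\theta|\le\frac12$. Since $\nu\lambda^2=\ii/\varepsilon$,
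\begin{equation}\label{ode}
m(0)=m(1)=0,\qquad\int_0^1m\,dz=1,\qquad-\nu m''+\frac\ii\varepsilon m=\mu:=\frac{\ii}{\varepsilon(1-\theta)}.
\end{equation}
Thus $m$ is the channel flow of unit flux, driven by the constant force $\mu$. The real part of this force is the Ekman damping: as $\theta=(1-\ii)\delta+O(\delta^2)$,
\begin{equation}\label{mu}
\re\mu=\frac\delta\varepsilon+O\Big(\frac{\delta^2}\varepsilon\Big)=\sqrt{2\nu/\varepsilon}+O(\nu)=\gamma+O(\eta).
\end{equation}
Let $\Pi=\Pi_N$ with $N=\varepsilon^{-1/4}$. For $f\in H_h^0$ we define $Lf$ through its horizontal and vertical parts,
\begin{equation}\label{L}
Lf=\big(m(z)\,\Pi f,\ \sigma(z)\curl\Pi f\big),\qquad\sigma(z)=\int_0^z\im m.
\end{equation}

\begin{lemma}\label{l:L}
If $\eta$ is small, then $L$ is a bounded operator of finite rank from $H_h^0$ to $V$. For $f\in H_h^0$ and $u,v\in V$,
\begin{align}
\norm{Lf-f}_{s-1}&\le C\eta\norm f_s\qquad(s=0,1,2),\label{L1}\\
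\norm{\partial_3Lf}&\le C(\varepsilon\nu)^{-1/4}\norm f_1,\label{L2}\\
|b(u,Lf-\Pi f,v)|&\le C\eta\norm f_1\en u\,\en v,\label{L3}\\
|c(Lf,v)-\gamma\inner fv|&\le C\eta\norm f_1\en v.\label{L4}
\end{align}
\end{lemma}

\begin{proof}
The field $Lf$ is smooth, has zero horizontal mean, and depends on finitely many Fourier coefficients of $f$. It is divergence-free because $\nabla^h\cdot(m\Pi f)=-(\im m)\curl\Pi f$. It vanishes on the plates because $m$ does and $\sigma(1)=\im\int_0^1m=0$. This proves the first assertion.

We have $|\chi|+\delta|\chi'|\le Ce^{-d/\delta}$ and $m-1=(\theta-\chi)/(1-\theta)$, so $|\sigma'|\le|m-1|\le C(\delta+e^{-d/\delta})$. In terms of norms on $(0,1)$, this gives
\[
\norm{m-1}_{L^2}+\norm{\sigma'}_{L^2}\le C\delta^{1/2},\qquad
\norm{m'}_{L^2}\le C\delta^{-1/2},\qquad
\norm{d\,(m-1)}_{L^\infty}+\norm\sigma_{L^\infty}\le C\delta.
\]
The bound \eqref{L2} follows at once. Since $Lf-\Pi f=((m-1)\Pi f,\sigma\curl\Pi f)$, we also obtain, using \eqref{bern} for the second bound,
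\[
\norm{Lf-\Pi f}_{s-1}\le C\delta^{1/2}\norm f_s,\qquad
\norm{d\,(Lf-\Pi f)}_{L^\infty}\le C\delta N\norm f_1\le C\nu^{1/2}\eta\norm f_1.
\]
The first of these and \eqref{bern} give \eqref{L1}. The second and \eqref{hardy} give \eqref{L3}.

For \eqref{L4}, integrate by parts in the horizontal components and use \eqref{ode}:
\[
c(Lf,v)=\re\mu\,\inner{\Pi f}v+\im\mu\,\inner{\ii\Pi f}v+\nu\inner{\sigma'\curl\Pi f}{\partial_3v^3}.
\]
The middle term vanishes by \eqref{orth}, since $\curl(\ii\Pi f)=\nabla^h\cdot\Pi f=0$. The last term is at most $C(\nu\delta)^{1/2}\norm f_1\en v$ in modulus. Finally, $\norm{(\re\mu)\Pi f-\gamma f}\le C\eta\norm f_1$ by \eqref{mu} and \eqref{bern}.
\end{proof}

\subsection{Stochastic Preliminaries}\label{s:st}

Filtered probability spaces $\mathcal S$ satisfy the usual conditions. We identify a cylindrical Brownian motion $\WW$ on $\mathcal S$ with its sequence $(W^i)$ of independent real Brownian motions. The first lemma records the usual combination of the Burkholder-Davis-Gundy and Gr\"onwall inequalities.

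\begin{lemma}\label{l:gron}
Let $r,A\ge0$ be constants. Let $y,\zeta\ge0$ be progressively measurable, with $\int_0^Ty\,dt<\infty$ and $\int_0^T\zeta\,dt\le r$ a.s. Let $M$ be a continuous local martingale with $M_0=0$ and $d[M]\le Ay(y+\zeta)\,dt$. If a.s.
\[
y_t\le Y_t:=r+A\int_0^ty\,ds+M_t\qquad\text{for all }t\le T,
\]
then $\E\sup_{t\le T}Y_t\le Cr$, where $C$ depends only on $A$ and $T$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time that $Y$ reaches a level $n>r$, and $S_t=\sup_{s\le t\wedge\tau}Y_s\le n$. Then $[M]_{t\wedge\tau}\le AS_t(r+\int_0^tS\,ds)$. The Burkholder-Davis-Gundy and Young inequalities give
\[
\E S_t\le\tfrac12\E S_t+Cr+C\int_0^t\E S_s\,ds.
\]
Apply Gr\"onwall's inequality and let $n\to\infty$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.1]{DGT}}]\label{l:int}
On one probability space, let $\WW^n$ and $\WW$ be cylindrical Brownian motions, each for its own filtration. Let $g^n$ and $g$ be predictable for the respective filtrations, with paths in $L^2(0,T;\ell^2)$. Suppose that, in probability, $g^n\to g$ in $L^2(0,T;\ell^2)$ and $W^{n,i}\to W^i$ in $C[0,T]$ for each $i$. Then
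\[
\sum_i\int_0^\cdot g_i^n\,dW^{n,i}\longrightarrow\sum_i\int_0^\cdot g_i\,dW^i\qquad\text{in probability in }L^2(0,T).
\]
\end{lemma}

In \cite{DGT} the Brownian motions are required to converge, uniformly in time, in the norm $(\sum_ii^{-2}x_i^2)^{1/2}$. This follows from convergence of each coordinate, since the tails of the sum are uniformly small in expectation.

\subsection{Transport-Stretching Noise}\label{s:noise}

Put $\GG_i^*f=-(\tilde\xi_i\cdot\nabla)f+(f\cdot\nabla)\tilde\xi_i$. For $f,g\in H^1$ we have $\inner{\GG_if}g=\inner f{\GG_i^*g}$, provided that one of the fields vanishes on the plates or both are planar. The operator $K_i=\GG_i+\GG_i^*$ is multiplication by the matrix $\nabla\tilde\xi_i+(\nabla\tilde\xi_i)^{\mathsf T}$. For $f,g\in H\cap H^1$ define
\[
a(f,g)=\inner{\nabla^hf}{\nabla^hg}-\frac12\sum_i\inner{\PP\GG_if}{\GG_i^*g},\qquad
q(f)=\sum_i\inner{\PP\GG_if}{K_if},
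\]
and set $\norm f_*=\norm f_1+\nu^\alpha\norm{\partial_3f}$. As $\alpha\ge\frac12$, we have $\norm f_*\le2\en f$. Directly from \eqref{noise},
\begin{equation}\label{Gb}
\begin{aligned}
\norm{\GG_if}+\norm{\GG_i^*f}&\le C\kappa_i\norm f_*,&\qquad\norm{K_if}&\le C\kappa_i\norm f,\\
|a(f,g)|&\le C\norm f_*\norm g_*,&|q(f)|&\le C\norm f\,\en f.
\end{aligned}
\end{equation}
The drift in the It\^o form of \eqref{3d}, tested against $\phi$, is $-\ell_u(u,\phi)$, where
\[
\ell_u(f,\phi)=a(f,\phi)+b(u,f,\phi)+c(f,\phi).
\]
For $u,f\in V$ the convective and Coriolis terms drop out of $\ell_u(f,f)$, and we find
\begin{equation}\label{coer}
-2\ell_u(f,f)+\sum_i\norm{\PP\GG_if}^2=-2\en f^2+q(f),\qquad2\inner{\GG_if}f=\inner{K_if}f.
\end{equation}
The drift in the It\^o form of \eqref{2d} is $-F(w)$, where
\[
F(f)=\PP(f\cdot\nabla)f-\Delta^hf+\gamma f-\frac12\sum_i\PP\GG_i\GG_if.
\]

\begin{lemma}
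Let $f\in H_h^2$, and let $\phi$ belong to $V$ or to $H_h^1$. Then $F(f)\in H_h^0$, $\PP\GG_if\in H_h^1$, and
\begin{gather}
\inner{F(f)}\phi=a(f,\phi)+b(f,f,\phi)+\gamma\inner f\phi,\label{F1}\\
\norm{F(f)}\le C(1+\norm f_1)\norm f_2,\qquad\norm{\PP\GG_if}_1\le C\kappa_i\norm f_2,\label{F2}\\
\inner{\GG_if}{\Delta^hf}=0,\qquad2\inner{F(f)}{\Delta^hf}+\sum_i\norm{\PP\GG_if}_1^2=-2\norm f_2^2-2\gamma\norm f_1^2.\label{F3}
\end{gather}
\end{lemma}

\begin{proof}
For any planar $g\in H^1$, expanding the components shows that
\[
\GG_ig=\nabla(\xi_i\cdot g)+(\curl g)\,e_3\wedge\xi_i,
\]
which is again planar. Put $\omega=\curl f$. Then $\curl\PP\GG_if=\curl\GG_if=\xi_i\cdot\nabla\omega$, and therefore
\[
\norm{\PP\GG_if}_1=\norm{\xi_i\cdot\nabla\omega},\qquad
\PP\GG_i\GG_if=\PP\GG_i\PP\GG_if=\PP\big((\xi_i\cdot\nabla\omega)\,e_3\wedge\xi_i\big).
\]
This gives \eqref{F1} after an integration by parts. It also gives \eqref{F2}, as $\norm f_{L^\infty}\le C\norm f_2$. Next, $\Delta^hf=e_3\wedge\nabla\omega$ and $(f\cdot\nabla)f=\frac12\nabla|f|^2+\omega\,e_3\wedge f$. Hence
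\begin{gather*}
\inner{\GG_if}{\Delta^hf}=\inner\omega{\xi_i\cdot\nabla\omega}=0,\qquad
\inner{(f\cdot\nabla)f}{\Delta^hf}=\inner\omega{f\cdot\nabla\omega}=0,\\
\inner{\PP\GG_i\GG_if}{\Delta^hf}=\norm{\xi_i\cdot\nabla\omega}^2,
\end{gather*}
and \eqref{F3} follows.
\end{proof}

\section{The Main Result}

The theorem is stated in Subsection \ref{s:def}. Subsection \ref{s:ap} proves the enstrophy bound for the limit, and Subsection \ref{s:ex} constructs all the solutions on one probability space. The singular limit is taken in Subsection \ref{s:pf}.

\subsection{Definitions and Statement of the Main Result}\label{s:def}

Fix a deterministic $u_0\in H_h^1$. Martingale weak solutions and strong solutions are defined as in \cite{GS}, relative to a pair $(\mathcal S,\WW)$. As usual, progressive measurability in $V$ or $H_h^2$ refers to a version that agrees with the process $dt\otimes d\mathbb P$-a.e.

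\begin{definition}
A \emph{martingale weak solution} of \eqref{3d} is a process $u$, progressively measurable in $V$ and with paths a.s.\ in $L^\infty(0,T;H)\cap L^2(0,T;V)$, such that for each $\phi\in V$, a.s.\ for all $t\le T$,
\begin{equation}\label{weak}
\inner{u_t}\phi=\inner{u_0}\phi-\int_0^t\ell_u(u,\phi)\,ds-\sum_i\int_0^t\inner{\GG_iu}\phi\,dW^i.
\end{equation}
We call it a \emph{Leray solution} if in addition, a.s.\ for all $t\le T$,
\begin{equation}\label{energy}
\norm{u_t}^2+2\int_0^t\en u^2ds\le\norm{u_0}^2+\int_0^tq(u)\,ds-\sum_i\int_0^t\inner{K_iu}u\,dW^i.
\end{equation}
\end{definition}

\begin{definition}\label{d:strong}
A \emph{strong solution} of \eqref{2d} is a process $w$, progressively measurable in $H_h^2$ and with paths a.s.\ in $C([0,T];H_h^1)\cap L^2(0,T;H_h^2)$, such that a.s.\ for all $t\le T$,
\begin{equation}\label{strong}
w_t=u_0-\int_0^tF(w)\,ds-\sum_i\int_0^t\PP\GG_iw\,dW^i\qquad\text{in }H_h^0.
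\end{equation}
\end{definition}

\begin{theorem}[Goodair and Sobczak \cite{GS}]\label{main}
Let $u_0\in H_h^1$, and let $(\nu_k)_{k\ge1}$, $(\varepsilon_k)_{k\ge1}$ be positive sequences tending to zero with $\nu_k/\varepsilon_k\to\beta\in[0,\infty)$. Suppose that $\alpha>\frac12$, or that $\alpha=\frac12$ and $\beta=0$. Then there is a pair $(\mathcal S,\WW)$ for which the following hold.
\begin{enumerate}
\item For each $k$, equation \eqref{3d} with $(\nu,\varepsilon)=(\nu_k,\varepsilon_k)$ has a martingale weak solution $u^k$.
\item Equation \eqref{2d} has a strong solution $w$, unique up to indistinguishability.
\item $\E\sup_{t\le T}\norm{u_t^k-w_t}^2\to0$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{A Priori Estimate for the Limit Equation}\label{s:ap}

\begin{lemma}\label{l:ens}
Let $w$ satisfy Definition \ref{d:strong} with $L^\infty(0,T;H_h^1)$ in place of $C([0,T];H_h^1)$. Then $w$ is a strong solution, and a.s.
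\begin{equation}\label{ens}
\norm{w_t}_1^2+2\int_0^t\norm w_2^2\,ds\le\norm{u_0}_1^2\qquad\text{for all }t\le T.
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula in finite dimensions gives
\[
d\norm{\Pi_nw}_1^2=\Big(2\inner{F(w)}{\Delta^h\Pi_nw}+\sum_i\norm{\Pi_n\PP\GG_iw}_1^2\Big)dt+2\sum_i\inner{\GG_iw}{\Delta^h\Pi_nw}\,dW^i.
\]
By \eqref{Gb} and \eqref{F2}, the drift and the density of the quadratic variation are bounded by $C(1+\norm w_1^2)\norm w_2^2$, which is a.s.\ integrable in time. Let $n\to\infty$, using dominated convergence and \eqref{F3}. The quadratic variation tends to zero, so the martingale tends to zero in probability, uniformly in time. Hence, a.s.\ for all $t$,
\[
\norm{w_t}_1^2=\norm{u_0}_1^2-2\int_0^t\big(\norm w_2^2+\gamma\norm w_1^2\big)ds.
\]
This proves \eqref{ens} and shows that $\norm{w_t}_1$ is continuous. By \eqref{strong}, $w$ is continuous in $H_h^0$. It is therefore weakly continuous in $H_h^1$ with continuous norm, and so continuous in $H_h^1$.
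\end{proof}

\subsection{Selection of Martingale Weak Solutions}\label{s:ex}

The construction is the standard Galerkin one (compare \cite{FG}), with compactness obtained coordinate by coordinate as in Hopf \cite{Hopf}. The limit equation is included as one more member of the family.

\begin{proposition}\label{p:ex}
There is a pair $(\mathcal S,\WW)$ carrying a strong solution $w$ of \eqref{2d} and, for every $k\ge1$, a Leray solution $u^k$ of \eqref{3d} with parameters $(\nu_k,\varepsilon_k)$.
\end{proposition}

\begin{proof}
Here constants may depend on $k$, so the convention $\nu\le1$ is not needed. For $k\ge1$, the spectral theorem provides an orthonormal basis $(\phi_j)$ of $H$ that is also an $H^1$-orthogonal basis of $V$, with $\norm{\phi_j}_{H^1}\uparrow\infty$. We give the limit equation the index $k=0$. For this index we set $\nu=0$, replace $H$, $V$, $c(f,\phi)$ by $H_h^0$, $H_h^1$, $\gamma\inner f\phi$, and take the real Fourier basis. By \eqref{F1}, equation \eqref{weak} then becomes \eqref{strong} tested against $\phi$.

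\medskip\noindent\emph{Step 1: approximation.}
Fix one cylindrical Brownian motion. Let $u^{k,n}$ take values in the span of $\phi_1,\dots,\phi_n$ and satisfy \eqref{weak} for these test functions. This is a finite dimensional equation with locally Lipschitz coefficients, so it has a solution up to an explosion time.

For $k\ge1$, It\^o's formula and \eqref{coer} show that $u^{k,n}$ satisfies \eqref{energy}, since projecting the datum and the noise can only decrease their norms. By \eqref{Gb}, $|q(f)|\le\en f^2+C\norm f^2$ and $\sum_i\inner{K_if}f^2\le C\norm f^4$. Apply Lemma \ref{l:gron} with $\zeta=0$, first to the process stopped on leaving a ball. This excludes explosion and yields
\begin{equation}\label{Z}
\sup_n\E Z^{k,n}<\infty,\qquad Z^{k,n}:=\sup_{t\le T}\norm{u^{k,n}_t}^2+\int_0^T\norm{u^{k,n}}_{H^1}^2dt.
\end{equation}
For $k=0$ the Galerkin projection commutes with $\Delta^h$. So It\^o's formula for $\norm{u^{0,n}}_1^2$ and \eqref{F3} show that $u^{0,n}$ satisfies \eqref{ens}. Again there is no explosion and \eqref{Z} holds.

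\medskip\noindent\emph{Step 2: compactness.}
Fix $k$ and $j$, and write $u=u^{k,n}$ with $n\ge j$. By the H\"older and Sobolev inequalities,
\[
|\ell_u(u,\phi_j)|\le C_j\big(\norm u_{H^1}+\norm u^{1/2}\norm u_{H^1}^{3/2}\big),\qquad
\sum_i\inner{\GG_iu}{\phi_j}^2=\sum_i\inner u{\GG_i^*\phi_j}^2\le C_j\norm u^2.
\]
The drift of $\inner u{\phi_j}$ thus has $L^{4/3}(0,T)$ norm at most $C_j(1+Z^{k,n})$, and its time integral is bounded in probability in $C^{1/4}[0,T]$. The martingale part, stopped when $\norm u$ reaches a level $J$, satisfies $\E|M_t-M_s|^4\le C_jJ^4|t-s|^2$. By \eqref{Z} the stopping occurs with probability at most $C/J^2$. Kolmogorov's criterion now shows that the sequence $(\inner{u^{k,n}}{\phi_j})_n$ is tight in $C[0,T]$.

Consequently the families
\[
\Big(\big(\inner{u^{k,n}}{\phi_j}\big)_{k\ge0,\,j\ge1},\ (Z^{k,n})_{k\ge0},\ (W^i)_{i\ge1}\Big),\qquad n\ge1,
\]
are tight in a countable product of copies of $C[0,T]$ and $\R$. By the theorems of Prokhorov and Skorokhod, a subsequence has copies on a new probability space that converge a.s. We keep the notation, but write $\WW^n$ for the copied Brownian motions and $\WW$ for their limit. The copies satisfy the same equations and inequalities with $\WW^n$, because these depend only on joint laws.

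Let $\mathcal S$ carry the usual augmentation of the filtration generated by $\WW$ and the limiting coordinates. For each $n$, the increments of $\WW^n$ after a time $s$ are independent of $\WW^n$ and all the coordinates up to time $s$. This property passes to the limit, so $\WW$ is a cylindrical Brownian motion on $\mathcal S$.

\medskip\noindent\emph{Step 3: the limit.}
Fix $k$. Almost surely $(Z^{k,n})_n$ is bounded and each coordinate converges uniformly. So $u^{k,n}$ converges, weakly in $H$ at every time and weakly in $L^2_tV$, to some $u^k\in L^\infty_tH\cap L^2_tV$. The limit is adapted and weakly continuous in $H$, and its expansion in $(\phi_j)$ gives the required measurability. The modes beyond the $j$th contribute at most $Z^{k,n}/\norm{\phi_j}_{H^1}^2$ to $\int_0^T\norm{u^{k,n}}^2dt$. The convergence is therefore strong in $L^2_tH$, and by interpolation in $L^2_tL^3_x$.

These convergences suffice for every term of \eqref{weak} with $\phi=\phi_j$, and of \eqref{energy}. The linear terms converge by weak convergence. The time integrals of $b(u^{k,n},u^{k,n},\phi_j)$ and $q(u^{k,n})$ each pair a weakly convergent factor with a strongly convergent one; for the former we use $\phi_j\in L^6$. The left side of \eqref{energy} is weakly lower semicontinuous. The stochastic integrands $\inner{u^{k,n}}{\GG_i^*\phi_j}$ and $\inner{K_iu^{k,n}}{u^{k,n}}$ converge a.s.\ in $L^2(0,T;\ell^2)$. By Lemma \ref{l:int}, their integrals converge $dt\otimes d\mathbb P$-a.e.\ along a subsequence.

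We obtain \eqref{weak}, and for $k\ge1$ also \eqref{energy}, at almost every time. Both extend to all times, since $u^k$ is weakly continuous and the integrals are continuous. By density, \eqref{weak} extends to all $\phi\in V$. Finally, $w:=u^0$ inherits from $u^{0,n}$ a bound in $L^\infty_tH_h^1\cap L^2_tH_h^2$. It satisfies \eqref{strong} by \eqref{F1} and \eqref{F2}, so it is a strong solution by Lemma \ref{l:ens}.
\end{proof}

\subsection{Proof of the Main Result}\label{s:pf}

\begin{proposition}\label{p:st}
If $\eta$ is small, then any Leray solution $u$ of \eqref{3d} and any strong solution $w$ of \eqref{2d}, on the same pair $(\mathcal S,\WW)$, satisfy
\[
\E\sup_{t\le T}\norm{u_t-w_t}^2\le C\eta^2.
\]
\end{proposition}

\begin{proof}
Put $U=Lw$ and $v=u-U$. By Lemma \ref{l:ens}, a.s.\ $\sup_t\norm w_1\le C$ and $\int_0^T\norm w_2^2\,dt\le C$. Since $\nu\le C\varepsilon$, the bounds \eqref{L1} and \eqref{L2} give
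\begin{equation}\label{U}
\norm{U-w}\le C\eta,\qquad\norm{U-w}_*\le C\eta\norm w_2,\qquad\en U\le C\norm w_2.
\end{equation}
In particular $\norm{v_0}\le C\eta$, and it suffices to prove that $\E\sup_t\norm{v_t}^2\le C\eta^2$.

\medskip\noindent\emph{Step 1: the relative energy inequality.}
Write $F=F(w)$, $g_i=\PP\GG_iu$ and $\tilde g_i=L\PP\GG_iw$. Applying $L$ to \eqref{strong} gives $dU=-LF\,dt-\sum_i\tilde g_i\,dW^i$. Let $(\psi_j)\subset V$ be an $L^2$-orthonormal basis of the range of $L$. Then $\inner uU=\sum_j\inner u{\psi_j}\inner U{\psi_j}$ is a finite sum of products of real It\^o processes. By \eqref{weak} and the product rule,
\begin{align*}
d\inner uU&=\Big(-\ell_u(u,U)-\inner{LF}u+\sum_i\inner{g_i}{\tilde g_i}\Big)dt-\sum_i\big(\inner{g_i}U+\inner{\tilde g_i}u\big)dW^i,\\
d\norm U^2&=\Big(-2\inner{LF}U+\sum_i\norm{\tilde g_i}^2\Big)dt-2\sum_i\inner{\tilde g_i}U\,dW^i.
\end{align*}
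By \eqref{coer}, the energy inequality \eqref{energy} reads
\[
d\norm u^2\le\Big(-2\ell_u(u,u)+\sum_i\norm{g_i}^2\Big)dt-2\sum_i\inner{g_i}u\,dW^i.
\]
Here and below, inequalities between differentials are understood as integrated from $0$ to $t$. Since $\norm v^2=\norm u^2-2\inner uU+\norm U^2$, we obtain
\[
d\norm v^2\le\Big(-2\ell_u(u,v)+2\inner{LF}v+\sum_i\norm{g_i-\tilde g_i}^2\Big)dt-2\sum_i\inner{g_i-\tilde g_i}v\,dW^i.
\]
Define the errors in the drift and in the noise by
\[
R=\inner{LF}v-\ell_u(U,v),\qquad\rho_i=\tilde g_i-\PP\GG_iU.
\]
Then $-\ell_u(u,v)+\inner{LF}v=-\ell_u(v,v)+R$ and $g_i-\tilde g_i=\PP\GG_iv-\rho_i$. Applying \eqref{coer} to $v\in V$, we arrive at
\begin{equation}\label{rel}
d\norm v^2\le\Big(-2\en v^2+q(v)+2R+\sum_i\big(\norm{\rho_i}^2-2\inner{\PP\GG_iv}{\rho_i}\big)\Big)dt+dM,
\end{equation}
where $M_t=\sum_i\int_0^t\inner{2\rho_i-K_iv}v\,dW^i$.

\medskip\noindent\emph{Step 2: the two errors.}
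We have $\rho_i=(L-I)\PP\GG_iw-\PP\GG_i(U-w)$. Bound the first part by \eqref{L1} with $s=1$ and \eqref{F2}, and the second by \eqref{Gb} and \eqref{U}. This gives
\begin{equation}\label{rho}
\norm{\rho_i}\le C\kappa_i\,\eta\norm w_2.
\end{equation}
For $R$, use \eqref{F1} and $u=U+v$ to write
\begin{align*}
R={}&\inner{LF-F}v+a(w-U,v)+\big[\gamma\inner wv-c(U,v)\big]\\
&+b(w,w-\Pi w,v)+b(w-U,\Pi w,v)\\
&-b(v,\Pi w,v)-b(u,U-\Pi w,v).
\end{align*}
Indeed, the four convective terms add up to $b(w,w,v)-b(u,U,v)$. Each of the five terms in the first two lines has modulus at most $C\eta\norm w_2\en v$:
\begin{itemize}
\item the first because $\norm{LF-F}_{-1}\le C\eta\norm F\le C\eta\norm w_2$, by \eqref{L1} and \eqref{F2};
\item the second by \eqref{Gb} and \eqref{U};
\item the third by \eqref{L4};
\item the fourth and fifth by \eqref{lady}, as $\norm{w-\Pi w}_1+\norm{w-U}_1\le C\eta\norm w_2$ by \eqref{bern} and \eqref{U}.
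\end{itemize}
In the last line, \eqref{lady} bounds the first term by $C\norm v\,\en v$, and \eqref{L3} bounds the second by $C\eta\en u\,\en v$. Since $\en u\le\en v+C\norm w_2$ by \eqref{U}, we conclude that
\begin{equation}\label{R}
|R|\le C\big(\norm v+\eta\norm w_2\big)\en v+C\eta\en v^2.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
By \eqref{Gb}, \eqref{rho} and \eqref{R}, the drift in \eqref{rel} is at most
\[
-(2-C\eta)\en v^2+C\big(\norm v+\eta\norm w_2\big)\en v+C\eta^2\norm w_2^2.
\]
When $C\eta\le1$, Young's inequality bounds this by $C(\norm v^2+\eta^2\norm w_2^2)$. Using \eqref{Gb} and \eqref{rho} again for the martingale, we get
\[
\norm{v_t}^2\le C\eta^2+C\int_0^t\norm v^2ds+M_t,\qquad d[M]\le C\norm v^2\big(\norm v^2+\eta^2\norm w_2^2\big)dt.
\]
Lemma \ref{l:gron}, with $y=\norm v^2$, $\zeta=\eta^2\norm w_2^2$ and $r=C\eta^2$, completes the proof.
\end{proof}

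\begin{proof}[Proof of Theorem \ref{main}]
Take $(\mathcal S,\WW)$, $(u^k)$ and $w$ from Proposition \ref{p:ex}. Let $\eta_k$ be the value of \eqref{eta} at $(\nu_k,\varepsilon_k)$. Under either hypothesis on $\alpha$ we have $\eta_k\to0$. For large $k$, Proposition \ref{p:st} gives
\[
\E\sup_{t\le T}\norm{u^k_t-w_t}^2\le C\eta_k^2\longrightarrow0.
\]
The same bound holds for any other strong solution $w'$ on $(\mathcal S,\WW)$. Hence $\E\sup_{t\le T}\norm{w_t-w'_t}^2=0$, which is the asserted uniqueness.
\end{proof}

We end with two comments on \eqref{eta}. Its first term comes from the frequency cut-off and has not been optimised. The theorem of \cite{GS} asserts no rate, but the estimates in its proof have the smaller quantity $(\varepsilon\nu)^{1/4}$ in this place. The second term does not vanish when $\alpha=\frac12$ and $\beta>0$. That case is left open in \cite{GS} and is not addressed here.

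\end{document}
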